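\documentclass[a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ma}{\mathbf}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Strong paucity for simultaneous equal sums of three powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c<d$ be positive integers with $cd\geq 4$. We prove that the system
$$
x_1^c+x_2^c+x_3^c=y_1^c+y_2^c+y_3^c,\quad
x_1^d+x_2^d+x_3^d=y_1^d+y_2^d+y_3^d
$$
has $O(B^{1+\ep}+B^{4/\sqrt[3]{cd}+\ep})$ non-trivial solutions in positive
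integers up to $B$. For $cd\geq 64$ the exponent is best possible, unless
there are no such solutions at all. For $(c,d)=(2,3)$ we obtain
$O(B^{2+\ep})$.
\end{abstract}

\section{Introduction}

This paper is concerned with the positive integer solutions of
\begin{equation}\label{sys}
x_1^c+x_2^c+x_3^c=y_1^c+y_2^c+y_3^c,\quad
x_1^d+x_2^d+x_3^d=y_1^d+y_2^d+y_3^d,
\end{equation}
where $c<d$ are fixed positive integers. A solution is called trivial if
$\ma{y}$ is a rearrangement of $\ma{x}$. Let $\cN_{c,d}(B)$ count the
non-trivial solutions whose coordinates are at most $B$. The multiples of a
single non-trivial solution already give $\cN_{c,d}(B)\gg B$. Thus $1$ is
the smallest exponent that one can obtain without proving that every
solution is trivial.

Leaving aside $(c,d)=(1,2)$, where the order of magnitude is $B^3\log B$,
it is known that $\cN_{c,d}(B)=o(B^3)$. Vaughan and Wooley \cite{v-w} proved
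that
\begin{equation}\label{prev1}
\cN_{1,3}(B)\asymp B^2(\log B)^5,
\end{equation}
and Wooley \cite{wooley} that
\begin{equation}\label{prev2}
\cN_{2,3}(B)\ll_\ep B^{\frac73+\ep}.
\end{equation}
After work of Greaves \cite{greaves}, Skinner and Wooley \cite{s-w}, and
Tsui and Wooley \cite{t-w} on special pairs, Browning and Heath-Brown
\cite{bhb} showed that
$$
\cN_{c,d}(B)\ll_{c,d,\ep}B^{\frac{11}4+\ep}+B^{\frac52+\frac5{3cd}+\ep}
$$
whenever $d\geq4$. Salberger \cite{s3} sharpened this to
\begin{equation}\label{prev3}
\cN_{c,d}(B)\ll_{c,d,\ep}B^{\frac52+\ep}\qquad(d\geq 4,\ cd\geq6),
\end{equation}
with the exponents $85/32$ and $51/20$ for $(1,4)$ and $(1,5)$. For very
large $d$ one does better by discarding the first equation and applying a
bound of Lutsko, Rome and Technau \cite[Theorem 5]{lrt} for diagonal
hypersurfaces. Their exponent for the primitive solutions is
$\sum_{r=1}^4(r+1)(10/(d+6))^{1/r}$, which falls below $1$ only when $d$
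exceeds $30000$. Our main result is as follows.

\begin{thm}\label{t1}
Let $\ep>0$, and let $c<d$ be positive integers with $cd\geq4$. Then
$$
\cN_{c,d}(B)\ll_{c,d,\ep}B^{1+\ep}+B^{4/\sqrt[3]{cd}+\ep}.
$$
If $cd\geq65$ and $d\geq15$, then there is a constant $\kappa_{c,d}\geq0$
such that
$$
\cN_{c,d}(B)=\kappa_{c,d}B+O_{c,d}(B^{199/200}).
$$
\end{thm}

Two of the smallest pairs need a separate argument, which gives a little
more.

\begin{thm}\label{t2}
For any $\ep>0$ we have
$$
\cN_{2,3}(B)\ll_\ep B^{2+\ep},\qquad \cN_{1,4}(B)\ll_\ep B^{\frac52+\ep}.
$$
\end{thm}

These estimates improve on \eqref{prev2} and on each of Salberger's bounds.
Here are some of the exponents, with decimals rounded up.
$$
\begin{array}{c|cccccccc}
(c,d)&(1,4)&(1,5)&(1,6)&(1,7)&(2,3)&(2,4)&(3,4)&(4,5)\\ \hline
\text{earlier}&85/32&51/20&5/2&5/2&7/3&5/2&5/2&5/2\\
\text{new}&5/2&2.340&2.202&2.092&2&2&1.748&1.474
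\end{array}
$$
We reach the exponent $1$ as soon as $cd\geq64$. Taking \eqref{prev1} into
account, we also have $\cN_{c,d}(B)\ll B^{2+\ep}$ for all $d>\max\{2,c\}$,
except when $c=1$ and $4\leq d\leq7$. The exponent $2$ is sharp for $(2,4)$,
because the classical solutions
$$
x_3=x_1+x_2,\quad y_3=y_1+y_2,\quad
x_1^2+x_1x_2+x_2^2=y_1^2+y_1y_2+y_2^2
$$
give $\cN_{2,4}(B)\gg B^2\log B$. We have not been able to reach the
exponent $2$ for the four excepted pairs, and we do not claim that
Theorem~\ref{t1} is sharp for $9\leq cd\leq63$.

The system \eqref{sys} defines a threefold $X\subset\bfP^5$. It is
geometrically integral, of degree $cd$, and has finitely many singular
points \cite[\S3]{bhb}. In \S2 we give a form of Heath-Brown's determinant
method \cite{hb} in which a single modulus cuts $X$ down to points, provided
that subvarieties of small degree are avoided. The use of many primes at
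once is due to Salberger \cite{sg}, who obtained the corresponding exponent
for surfaces. We pass to higher dimensions by means of Ramsey's theorem.
Theorem~\ref{t2} is proved in \S3 by elementary means. The subvarieties of
small degree are studied in the last section.

\section{Proof of Theorem \ref{t1}}

Implied constants may depend on $c,d$ and $\ep$. Curves and surfaces are
understood to be geometrically irreducible. We sometimes write
$z_1,\ldots,z_6$ for the six coordinates, and we put
$\Delta_t=\sum x_i^t-\sum y_i^t$. Call a point of $X(\Q)$ \emph{good} if it
is represented by a non-trivial positive solution, and let $N(B)$ be the
number of good points $z$ of height $H(z)\leq B$. Then
\begin{equation}\label{prim}
\cN_{c,d}(B)=\sum_{z\text{ good}}\lfloor B/H(z)\rfloor .
\end{equation}

At a good point we have
\begin{equation}\label{good}
x_i\neq y_j\ \text{ for all }i,j,\qquad
\Delta_t\neq0\ \text{ for all positive }t\neq c,d.
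\end{equation}
Indeed $\Delta_t=t\int_0^\infty\phi(u)u^{t-1}du$, where
$\phi(u)=\#\{i:x_i>u\}-\#\{j:y_j>u\}$. The function $\phi$ changes sign at
most twice, and at most once if some $x_i=y_j$. So \eqref{good} follows from
Descartes' rule of signs. By \eqref{good} and Fermat's Last Theorem
\cite{wiles}, \emph{no proper subsum of $\Delta_d$ vanishes at a good
point}, provided that $d\geq3$.

Theorem \ref{t2} covers the pairs $(1,4)$ and $(2,3)$. In this section and
in \S4 we therefore assume that $d\geq5$, or that $(c,d)$ is $(2,4)$ or
$(3,4)$. Set
$$
D=\min\{cd,65\},\qquad\theta=4/D^{1/3}.
$$
The following three geometric facts will be proved in \S4.

\begin{lemma}\label{lines}
If $(c,d)\neq(2,4)$, no line in $X$ contains a good point. If $d\geq15$,
neither does any conic in $X$.
\end{lemma}

\begin{lemma}\label{moving}
There is a proper closed subset $Z\subset X$ containing all curves in $X$ of
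degree less than $\frac32D^{1/3}$, and all surfaces in $X$ of degree less
than $\frac{81}{64}D^{2/3}$.
\end{lemma}

\begin{lemma}\label{fixed}
If $(c,d)\neq(2,4)$, any surface in $X$ that contains a good point has
degree at least $\frac9{16}D^{2/3}$.
\end{lemma}

The points outside $Z$ will be counted by the next result.

\begin{lemma}\label{det}
Let $W\subset\bfP^n$ be a variety of dimension $r$ over $\Q$, and let $q>0$.
Let $\cA\subset W(\Q)$ be a set of points of height at most $B$. Suppose
that every geometrically irreducible $V\subseteq W$ of dimension $s\geq1$
which meets $\cA$ satisfies
$$
\deg V\geq\Big(\frac{s+1}{sq}\Big)^s.
$$
Then $\#\cA\ll_{W,q,\ep}B^{rq+\ep}$.
\end{lemma}

\begin{proof}
We may assume that $B$ is large, and that one fixed coordinate vanishes
nowhere on $\cA$. Let $\eta>0$ be small, and let $\cP$ be a set of primes in
$[B^\eta,2B^\eta]$ whose cardinality is a large constant. For
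$I\subseteq\cP$, an \emph{$I$-class} consists of the points of $\cA$ with
prescribed reductions modulo all the primes in $I$. Say that $(\cA,\cP,m,k)$
has \emph{level $s$} if each $I$-class with $\#I=m$ lies in a closed subset
of $W$ of dimension at most $s$, defined by forms of degree at most $k$. We
start at level $r$, with $m=\lceil(q+\ep)/\eta\rceil$ and $k=O_W(1)$.

We claim that from level $s\geq1$ one can pass to a quadruple
$(\cA',\cP',m',k')$ of level $s-1$, with the following properties. The set
$\cA'\subseteq\cA$ has $\#\cA'\gg\#\cA$. The set $\cP'\subseteq\cP$ is as
large as we please, if $\#\cP$ is large enough. Finally $m'\geq m$, and $k'$
and $m'-m$ are bounded in terms of $k,W,q,\ep$ alone.

Granting this, we arrive at level $0$ with $m\leq(q+\ep)/\eta+O(1)$, where
the implied constant is independent of $\eta$. We choose $\eta$ so that
$\eta m\leq q+2\ep$, and then choose the original $\#\cP$. At level $0$ each
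class has $O(1)$ elements, and for a given $I$ there are $O(B^{r\eta m})$
classes. The lemma follows.

To prove the claim, first enlarge $k$ in terms of $n,q,\ep$. Choose
$K\geq k$ so that the radical ideal of any closed set defined by forms of
degree $k$ is generated in degree at most $K$. Let $M=\binom{K+n}{n}$. For
$x\in\cA$, let $E_I(x)$ be the space of forms of degree $K$ that vanish on
the $I$-class of $x$. This space increases with $I$. By Ramsey's theorem
there is a large $\cP'\subseteq\cP$ such that, for $I\subseteq\cP'$ with
$m\leq\#I\leq m+M+1$, the dimension of $E_I(x)$ depends only on $\#I$. Two
consecutive cardinalities $m'$ and $m'+1$ must give the same dimension.
Exchanging one prime at a time, we conclude that $E_I(x)$ is one and the
same space $E(x)$ for all $I\subseteq\cP'$ with $\#I=m'$. There are $O(1)$
possibilities for $(\cP',m')$, and we let $\cA'$ be the set of $x$ giving
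the most frequent one.

Multiplying by a power of the fixed coordinate, we see that the forms of
degree $k$ vanishing on the $I$-class of $x$ are also independent of such
$I$. They define a closed set $V(x)\subseteq W$ of dimension at most $s$.
Suppose that $x$ is a non-singular point of $V(x)$, lying on a component $V$
of dimension $s$. Then the gradients at $x$ of the forms in $E(x)$ have rank
at least $n-s$. By Cramer's rule $E(x)$ has a basis with integer
coefficients of size $B^{O_{n,K}(1)}$. Hence $n-s$ of the basis elements
have a non-zero Jacobian minor at $x$ of size $B^{O_{n,K}(1)}$. Only
$O_{n,K}(1/\eta)$ primes of $\cP'$ divide this minor, so we may choose $I$
to avoid them.

Let $\delta=\lceil((s+1)/(sq))^s\rceil$. A birational projection to a
hypersurface shows that the Hilbert function of $V$ in degree $k$ is at
least
$$
h=\binom{k+s+1}{s+1}-\binom{k+s+1-\delta}{s+1}
=\frac{\delta k^s}{s!}+O_{s,\delta}(k^{s-1}).
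$$
Every form of degree $k$ that vanishes on the $I$-class of $x$ vanishes on
$V$. So there are $h$ monomials of degree $k$, and $h$ points of this class,
giving a non-zero determinant of modulus at most $h!B^{kh}$. For $p\in I$,
the implicit function theorem expresses the affine coordinates of these
points as power series over $\Z_p$ in $s$ parameters divisible by $p$. As in
\cite[\S3]{hb}, the order of the determinant at $p$ is then at least the sum
of the degrees of the first $h$ monomials in $s$ variables. This sum is
$$
\frac{s}{s+1}(s!)^{1/s}h^{1+1/s}+O_s(h)\geq\Big(\frac1q+o(1)\Big)kh
\qquad(k\to\infty).
$$
Since $\prod_{p\in I}p\geq B^{q+\ep}$, this is a contradiction for large
$k$.

Now let $I\subseteq\cP'$ with $\#I=m'$. The points of an $I$-class of $\cA'$
share the same $V(x)$. We have shown that they lie in the union of its
singular locus and its components of dimension less than $s$. This union is
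defined by forms of degree $O_{n,k}(1)$, and the claim follows.
\end{proof}

For the points of $Z$ we need two published estimates. Walsh
\cite[Theorems 1.1 and 1.2]{walsh} shows that a curve of degree $e$ in
$\bfP^n$ over $\Q$ has $O_{e,n}(B^{2/e})$ rational points of height at most
$B$. For a plane curve whose primitive equation has height $M$, he shows
that the number is
\begin{equation}\label{wal}
\ll_{e,\ep}B^\ep\big(1+B^{2/e}M^{-1/e^2}\big).
\end{equation}
A curve not defined over $\Q$ has $O_e(1)$ rational points. Salberger
\cite[\S3]{sg} shows that on a surface of degree $\delta$ in $\bfP^3$ over
$\Q$, all but $O(B^{3/\sqrt\delta+\ep})$ of the rational points of height at
most $B$ lie on $O(B^{3/(2\sqrt\delta)+\ep})$ curves of bounded degree. By a
birational projection the same holds for a fixed surface in $\bfP^5$. We
shall sum over these curves in order of height. For conics this device
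appears in work of Salberger \cite{s2}, Liu \cite{liu}, and Huang and Liu
\cite[\S4]{h-l}.

\begin{lemma}\label{surf}
Let $S\subset\bfP^5$ be a surface of degree $\delta$ over $\Q$. The number
of rational points of height at most $B$ on $S$, lying on no curve in $S$ of
degree less than $e_0$, is
$O_{S,\ep}(B^{3/\sqrt\delta+\ep}+B^{2/e_0+\ep})$.
\end{lemma}

\begin{proof}
Consider the $J\ll B^{3/(2\sqrt\delta)+\ep}$ curves provided by Salberger's
theorem. Those of degree $e\geq\frac43\sqrt\delta$ contribute
$O(B^{3/\sqrt\delta+\ep})$, as do those not defined over $\Q$. Fix $e$ with
$e_0\leq e<\frac43\sqrt\delta$. On stratifying the Chow variety, it suffices
to treat one geometrically irreducible family $(C_t)_{t\in T}$ of distinct
curves of degree $e$. We may assume that there is a finite linear projection
$\pi:S\to\bfP^2$ over $\Q$ which is birational on every $C_t$. The families
and projections are independent of $B$. The case $\dim T=0$ is clear.

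Let $n(M)$ count the $t\in T(\Q)$ for which $\pi(C_t)$ has height at most
$M$. Suppose that $\dim T=1$. A general point of $\bfP^2$ is singular on no
$\pi(C_t)$, so its $\delta$ preimages lie on distinct members of the family.
Thus $t\mapsto\pi(C_t)$ pulls a hyperplane back to a divisor of degree at
least $\delta$, and $n(M)\ll M^{2/\delta}$.

Suppose that $\dim T\geq2$, and let $C$ be the strict transform of a general
member on a resolution of $S$. The Hodge index theorem gives
$C^2\leq e^2/\delta<2$. Infinitely many members pass through a general
point, so $C^2=1$ and $e\geq\sqrt\delta$. These members meet nowhere else,
and form a pencil parametrised by their tangent directions. The curve $C$ is
a section of this pencil, and so is smooth and rational. Hence $S$ is
rational and $|C|$ is a net. After refining the stratification, we may take
$T$ to be open in $|C|\cong\bfP^2_\Q$. Push-forward by $\pi$ is a morphism
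on $|C|$. By the previous paragraph, applied to a general line, it is given
by forms of degree at least $\delta$. So $n(M)\ll M^{3/\delta}$.

In both cases the $j$-th of our curves, in order of height, has
$M\gg j^{\delta/a}$, where $a=2$ or $3$ respectively. By \eqref{wal} the
family contributes
$$
\ll B^\ep\big(J+B^{2/e}+B^{2/e}J^{1-\delta/(ae^2)}\big).
$$
Put $y=\sqrt\delta/e$. Apart from $\ep$, the exponent of $B$ in the last
term is $(\frac32+2y-\frac{3}{2a}y^2)/\sqrt\delta$. This is at most
$3/\sqrt\delta$ for all $y$ when $a=2$, and for $y\leq1$ when $a=3$.
\end{proof}

We can now deduce Theorem \ref{t1}. By Lemma \ref{moving}, we may apply
Lemma~\ref{det} to the points of $X\setminus Z$, with $q=\theta/3$. They
contribute $O(B^{\theta+\ep})$ to $N(B)$. The Zariski closure of the good
points in $Z$ is a finite union of points, curves and surfaces over $\Q$,
each containing a good point.

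If $(c,d)=(2,4)$ then $\theta=2$. None of the surfaces is a plane, since a
proper subsum of $\Delta_4$ vanishes on any plane in $X$
\cite[Lemma 1]{bhb}. Quadrics contribute $O(B^{2+\ep})$ by
\cite[Theorem 2]{hb}, and so do the other surfaces, by Lemma~\ref{surf} with
$e_0=1$. The curves contribute $O(B^2)$.

For all other pairs the surfaces have $3/\sqrt\delta\leq\theta$, by
Lemma~\ref{fixed}. Lemmas \ref{lines} and \ref{surf} therefore give
$$
N(B)\ll B^{\theta+\ep}+B^{2/e_0+\ep},
$$
with $e_0=2$ in general, and $e_0=3$ when $d\geq15$. Since
$4/65^{1/3}<199/200$, both assertions of the theorem follow from
\eqref{prim}, with $\kappa_{c,d}=\sum_{z\text{ good}}H(z)^{-1}$.

\section{Proof of Theorem \ref{t2}}

By \eqref{prim} it is enough to count primitive solutions. Read indices
modulo $3$, and for $j=0,1,2$ let $h_j$ be the greatest common divisor of
the three numbers $x_i-y_{i+j}$. After permuting $\ma{y}$ cyclically, we may
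suppose that $h=h_0$ is the largest. Write
$$
\ma{x}-\ma{y}=h\ma{u},\qquad\ma{x}+\ma{y}=\ma{v}.
$$
Then $\ma{u}$ is primitive, $u_1u_2u_3\neq0$, and
$h_1,h_2\leq h\leq B/|\ma{u}|$, where $|\cdot|$ is the maximum norm. Let
$e_1,e_2,e_3$ be the elementary symmetric functions, and let $G$ be the
greatest common divisor of the three numbers $e_j(\ma{x})-e_j(\ma{y})$. The
next result is in the spirit of the factorisations used in \cite{v-w} and
\cite{wooley}.

\begin{lemma}\label{div}
We have $G\mid hh_1h_2u_1u_2u_3$.
\end{lemma}

\begin{proof}
The polynomials $\prod(t-x_i)$ and $\prod(t-y_j)$ agree modulo $G$. Hence
$G$ divides the product of the entries in any row or column of the matrix
$(x_i-y_j)$. Let $p$ be a prime with $\ord_ph_1<\ord_pG$. The three entries
$x_i-y_{i+1}$ have sum divisible by $G$, so at least two of them have order
$\ord_ph_1$. Choose an entry $x_l-y_{l+2}$ of order $\ord_ph_2$. It shares a
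row or column with one of those two, and the remaining entry of that row or
column is some $hu_i$. Thus $\ord_pG\leq\ord_p(h_1h_2hu_i)$.
\end{proof}

\begin{lemma}\label{conic}
Let $\ma{w}\in\Z^3$ be primitive, let $Q$ be an integral ternary quadratic
form, and let $\Sigma$ be a non-zero integer. Let $R$ be the product of the
primes $p\mid\Sigma$ for which $Q$ does not vanish identically modulo $p$ on
$\ma{w}^\perp$. Then the equations
$$
\ma{w}\cdot\ma{v}=0,\qquad Q(\ma{v})+\Sigma h^2=0
$$
have $O_\ep\big(|\Sigma|^\ep(1+B^2/(|\ma{w}|R))\big)$ integer solutions with
$0<|\ma{v}|\leq2B$ and $\gcd(\ma{v},h)\leq2$.
\end{lemma}

\begin{proof}
For each $p\mid R$ the condition $p\mid Q(\ma{v})$ confines $\ma{v}$ to at
most two sublattices of $\ma{w}^\perp$ of index $p$. So $\ma{v}$ lies in one
of $O(|\Sigma|^\ep)$ lattices of rank $2$ and determinant $\gg|\ma{w}|R$. In
each of these, the vectors of size at most $2B$ have
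$O(1+B^2/(|\ma{w}|R))$ directions. Each direction gives $O(1)$ solutions.
\end{proof}

We shall combine this with the estimate
\begin{equation}\label{rad}
\sum_{0<|\Sigma|,|n|\leq T}\frac{\gcd(n,\Sigma)}{|n|\rad\Sigma}\ll T^\ep,
\end{equation}
where $\rad\Sigma$ is the product of the primes dividing $\Sigma$. It
follows from the divisor bound and the convergence of
$\sum_{\Sigma\geq1}\Sigma^{-\ep}/\rad\Sigma$.

\medskip
Suppose first that $(c,d)=(2,3)$. The system becomes
$$
\ma{u}\cdot\ma{v}=0,\qquad Q(\ma{v})+\Sigma h^2=0,
$$
with $Q=3\sum u_iv_i^2$ and $\Sigma=\sum u_i^3$. Here $\Sigma\neq0$, by
Fermat's Last Theorem for cubes. Put $m=\sum u_i$, so that
$hm=\Delta_1\neq0$. Newton's identities give $hm\mid6G$. By Lemma~\ref{div}
we therefore have
\begin{equation}\label{m}
m\mid6h_1h_2u_1u_2(u_1+u_2).
\end{equation}

If $u_1+u_2=0$, the equations give
$$
3v_3(v_1+v_2-v_3)=(hu_3)^2,\qquad hu_1(v_1-v_2)=-hu_3v_3.
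$$
Then $hu_3$ determines the solution up to $O(B^\ep)$ choices, and this case
contributes $O(B^{1+\ep})$. By symmetry we may assume that
\begin{equation}\label{fac}
m^3-\Sigma=3(u_1+u_2)(u_1+u_3)(u_2+u_3)\neq0.
\end{equation}

When $U\leq|\ma{u}|<2U$ there are $O(U^2)$ choices for $u_1,u_2$ and
$O(B^2/U^2)$ for $h_1h_2$. So \eqref{m} shows that only $O(B^{2+\ep})$
vectors $\ma{u}$ can occur. Suppose that $p>3$ divides $\Sigma$, and that
$Q$ vanishes modulo $p$ on $\ma{u}^\perp$. Then $p\mid u_iu_j(u_i+u_j)$ for
all $i\neq j$. This forces $p$ to divide exactly one of the $u_i$, and hence
to divide $m$. Thus $R\gg\rad\Sigma/\gcd(m,\Sigma)$ in Lemma~\ref{conic}.
Moreover $|\ma{u}|\gg|m|$, and by \eqref{fac} each pair $(m,\Sigma)$ arises
from $O(B^\ep)$ vectors $\ma{u}$. Summing the bound of Lemma~\ref{conic} by
means of \eqref{rad}, we obtain $O(B^{2+\ep})$ solutions.

\medskip
Now let $(c,d)=(1,4)$. The system becomes $\sum u_i=0$ and
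\begin{equation}\label{quart}
\sum u_iv_i^3+h^2\sum u_i^3v_i=0.
\end{equation}
Since $h\,\ma{u}\cdot\ma{v}=\Delta_2\neq0$, we can write
$$
v_1+v_2+v_3=ra,\qquad\ma{u}\cdot\ma{v}=rn,
$$
with $r,a\geq1$, $n\neq0$ and $\gcd(a,n)=1$. Newton's identities give
$2(e_2(\ma{y})-e_2(\ma{x}))=hrn$ and
$$
2a\big(e_3(\ma{x})-e_3(\ma{y})\big)
=hn\big(e_2(\ma{x})+e_2(\ma{y})-2e_1(\ma{x})^2\big).
$$
As $h\mid e_3(\ma{x})-e_3(\ma{y})$, it follows that $hn\mid2G$. Hence
\begin{equation}\label{n}
n\mid2h_1h_2u_1u_2u_3.
\end{equation}
We shall show that there are $O(B^{2+\ep})$ solutions for each value of $r$,
and also for each value of $a$. This suffices, since $ra\leq6B$.

Fix $r$, and choose $\ma{u},h_1,h_2$. There are then $O(B^\ep)$ choices for
$n$, by \eqref{n}. Let $u_i^*=u_{i+1}-u_{i+2}$, and expand $\ma{v}$ in an
orthogonal basis as
$$
\ma{v}=\lambda\ma{u}+\mu\ma{u}^*+\tau(1,1,1).
$$
The coefficient $\lambda$ is determined by $rn$. We have
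\begin{align*}
2(x_i-y_{i+1})&=-(h+3\mu)u_{i+2}+\lambda(u_i-u_{i+1}),\\
2(x_i-y_{i+2})&=-(h-3\mu)u_{i+1}+\lambda(u_i-u_{i+2}).
\end{align*}
Since $\ma{u}$ is primitive, any two values of $h+3\mu$ differ by a multiple
of $h_1$ of size $O(B/|\ma{u}|)$. The same holds for $h-3\mu$ and $h_2$.
There are therefore $O(B^2/(|\ma{u}|^2h_1h_2))$ pairs $(h,\mu)$. For each of
them \eqref{quart} is a quadratic equation in $\tau$, with leading
coefficient $3rn\neq0$. The vectors $\ma{u}$ lie in a plane, so summation
over $\ma{u},h_1,h_2$ gives $O(B^{2+\ep})$.

Next fix $a$. By \eqref{n}, and the dyadic argument used above, only
$O(B^{2+\ep})$ pairs $(\ma{u},n)$ can occur. Put $w_i=au_i-n$. Then
$\ma{w}\cdot\ma{v}=0$ and $|\ma{w}|\geq|n|$, and the $w_i$ have greatest
common divisor $1$ or $3$. Dividing \eqref{quart} by $r$ gives
$Q(\ma{v})+\Sigma h^2=0$, where now
$$
Q=a\sum u_iv_i^2-ne_2(\ma{v}),\qquad\Sigma=ae_3(\ma{u})-ne_2(\ma{u}).
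$$
One checks that
\begin{equation}\label{w}
w_1w_2w_3=a^2\Sigma-n^3.
\end{equation}
We make three observations.

Firstly, $\Sigma\neq0$. Otherwise both sums in \eqref{quart} vanish. After
reordering, $\ma{u}$ is proportional to $(\alpha,\beta,-1)$, with
$\alpha,\beta>0$ and $\alpha+\beta=1$. This leads to the contradiction
$$
v_3=\alpha^3v_1+\beta^3v_2<\alpha v_1+\beta v_2
\leq(\alpha v_1^3+\beta v_2^3)^{1/3}=v_3.
$$

Secondly, $w_1w_2w_3\neq0$. For if $w_1=0$, say, then
$Q(\ma{v})/n=3v_2v_3+\sum v_i^2-e_2(\ma{v})$ and $\Sigma/n=n^2/a^2$ are both
positive. So by \eqref{w} each pair $(n,\Sigma)$ arises from $O(B^\ep)$
vectors $\ma{u}$.

Thirdly, suppose that $p>3$ divides $\Sigma$ but not $n$, and that $Q$
vanishes modulo $p$ on $\ma{w}^\perp$. Then $p$ divides
$Q(\ma{u}^*)=-9ae_3(\ma{u})-3ne_2(\ma{u})$, and hence divides $e_2(\ma{u})$
and $ae_3(\ma{u})$. As $\ma{u}$ is primitive, $p\mid a$. But then $(1,-1,0)$
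lies in $\ma{w}^\perp$ modulo $p$, while $Q(1,-1,0)\equiv n$. This
contradiction shows that $R\gg\rad\Sigma/\gcd(n,\Sigma)$.

Lemma \ref{conic} and \eqref{rad} now give $O(B^{2+\ep})$ solutions for each
$a$, and Theorem~\ref{t2} is proved.

\section{Geometry of the threefold}

Put $k=d-c$. Up to constant factors, the Jacobian minors of \eqref{sys} are
$$
M_{ij}=(z_iz_j)^{c-1}(z_i^k-z_j^k).
$$
For $c\geq2$, a point of $X$ is therefore singular precisely when its
non-zero coordinates have equal $k$-th powers. For $c=1$ all six coordinates
must have equal $k$-th powers. Being a complete intersection with isolated
singularities, $X$ is normal.

We shall use a familiar Wronskian inequality; compare \cite{n-s} and
\cite[\S9]{sg}. Let $s_1,\ldots,s_r$, with $r\geq3$, be sections without
common zero of a line bundle of degree $e$, on a smooth projective curve of
genus $g$. Suppose that the $s_i^d$ are linearly dependent, but that any
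$r-1$ of them are independent. The Wronskians of any $r-1$ of them agree up
to non-zero constants, and have degree $(r-1)de+(r-1)(r-2)(g-1)$. Omitting
at each point a section that does not vanish there, we see that they are
divisible by $\prod s_i^{d-r+2}$. Thus
\begin{equation}\label{wr}
(d-r(r-2))e\leq(r-1)(r-2)(g-1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lines}]
On a line or conic through a good point, the $z_i$ become non-zero binary
forms, not all proportional. Collect together the proportional ones. No
proper subsum of $\Delta_d$ vanishes, so we obtain a non-trivial relation
among the $d$-th powers of at most six pairwise non-proportional forms. For
a conic we pass to a minimal relation and remove any common factor. Then
\eqref{wr}, with $g=0$, $e\leq2$ and $r\leq6$, gives $d\leq14$.

For a line, Vandermonde's determinant shows that the relation has at least
$d+2$ terms. This leaves only $(c,d)=(3,4)$, with the line given by
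$z_i(1+ta_i)$ for distinct $a_i$, where $z$ is the good point. The solutions
$(\lambda_i)$ of the equations $\sum\pm\lambda_ia_i^j=0$ for $0\leq j\leq3$
form a space of dimension $2$. It is spanned by $(z_i^4)$ and $(z_i^4a_i)$,
and it contains $(z_i^3)$. Hence the line passes through
$\ma{1}=(1,\ldots,1)$. But then $\Delta_3(z+t\ma{1})$ vanishes identically,
so that $\Delta_1(z)=0$. This contradicts \eqref{good}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moving}]
Suppose that the curves of degree $e$ are Zariski dense in $X$. Then there
is a smooth family $\mathcal C$ of projective curves of genus $g$ over a
smooth surface, and a dominant morphism $f:\mathcal C\to X$ taking the
general fibre birationally to a curve of degree $e$. On the smooth locus of
$X$, the bundle $K_X(6-c-d)$ has a nowhere vanishing section $\Omega$. For
any $i\neq j$ it is a constant multiple of $\omega_{ij}/M_{ij}$. Here
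$\omega_{ij}$ is the standard $3$-form in the other four coordinates, namely
$z_l^4\bigwedge_{m\neq l}d(z_m/z_l)$, where $l,m\notin\{i,j\}$.

The poles of $f^*\Omega$ lie along divisors contracted to singular points.
Let $v$ be the valuation of such a divisor. Let $I$ and $J$ index the zero
and non-zero coordinates of the singular point, and work in an affine chart
around it. Put
$$
\mu=\min_{i\in I}v(z_i),\qquad\nu=\min_{i,j\in J}v(z_i^k-z_j^k).
$$
We use the inequality
$v(d\phi_1\wedge d\phi_2\wedge d\phi_3)\geq\sum v(\phi_i)-1$.

If $\#I\leq2$, take $i,j\in J$ attaining $\nu$. Two further indices lie in
$J$, so $v(\omega_{ij})\geq\nu$ and $v(\Omega)\geq0$. If $\#I=4$, take
$i\in I$ attaining $\mu$, and $j\in J$. This gives
$v(\Omega)\geq3\mu-1-(c-1)\mu\geq(3-c)\mu$. If $\#I=3$, these two choices
give
$$
v(\Omega)\geq3\mu-1-\nu,\qquad v(\Omega)\geq2\mu+\nu-1-(c-1)\mu,
$$
whence $v(\Omega)\geq(4-c)\mu/2$. In every case
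$v(\Omega)\geq-\frac\gamma4v(z_1\cdots z_6)$, where $\gamma=\max\{c-3,0\}$.
Restricting to a general fibre, we find that
$$
e(e-3)\geq2g-2\geq(c+d-6-\tfrac32\gamma)e.
$$
For $c=1$ this gives $e\geq d-2$, and for $c=2$ it gives $e\geq d-1$. For
$c\geq3$ it gives $e\geq(d+4)/2\geq\frac32d^{2/3}$. Thus
$e\geq\frac32D^{1/3}$ for all our pairs.

Next suppose that $X$ contains infinitely many surfaces of degree $\delta$.
Take two distinct members $S,S'$ of an irreducible family. A general
hyperplane section $Y$ of $X$ is a smooth complete intersection, with
$H^1(Y,\mathcal O_Y)=0$. So $S$ and $S'$ cut out linearly equivalent
divisors on $Y$, and hence on a general hyperplane section $C$ of $Y$. We
have $K_C=\mathcal O(m)$, with $m=c+d-4$. By Riemann--Roch, the $\delta$
points of $S\cap C$ fail to impose independent conditions on forms of degree
$m$. Therefore $\delta\geq m+2$. For $c=1$ this suffices, since
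$d-1\geq\frac{81}{64}d^{2/3}$ when $d\geq5$.

If $c\geq2$, the smooth hypersurface $\Delta_c=0$ contains no $\bfP^3$.
Since $\delta>c$, the surface $S$ lies in no $\bfP^3$. By the trisecant
lemma, no three points of $S\cap C$ are collinear. Products of $m$ linear
forms show that any $2m+1$ such points impose independent conditions. Hence
$$
\delta\geq2(c+d-3)\geq4\sqrt D-6\geq\tfrac{81}{64}D^{2/3},
$$
the last inequality being valid for $8\leq D\leq65$.
\end{proof}

The rest of the section is devoted to Lemma \ref{fixed}. Let $S\subset X$ be
a surface of degree $\delta$ containing a good point, and let $b=\gcd(c,d)$.

Call $p\in X$ a \emph{star point} if it has exactly two non-zero
coordinates. If these satisfy $z_i=\zeta z_j$, we call $z_i=\zeta z_j$ a
\emph{star hyperplane}. Two terms of $\Delta_d$ cancel on a star hyperplane,
so it cannot contain $S$. The equation $\Delta_d=0$ puts $z_i-\zeta z_j$ in
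the $d$-th power of the maximal ideal of $X$ at $p$. Hence, if $p\in S$, the
corresponding hyperplane section of $S$ has multiplicity at least
$d\,\mathrm{mult}_pS$ at $p$. In particular,
\begin{equation}\label{star}
S\text{ contains no star point if }\delta<d.
\end{equation}

For $\zeta^b=1$, the section of $X$ by $x_1=\zeta y_1$ is a cone with vertex
at a star point. Its base is the one-dimensional scheme
$$
\Gamma_{c,d}:\quad x_2^c+x_3^c=y_2^c+y_3^c,\quad x_2^d+x_3^d=y_2^d+y_3^d,
$$
which is reduced by the Jacobian criterion. The same applies to every
hyperplane $x_i=\zeta y_j$. A Fermat surface of degree $d\geq3$ contains
only the $3d^2$ obvious lines. Thus the lines in $\Gamma_{c,d}$ are the
components of
\begin{equation}\label{three}
\begin{gathered}
x_2^b-y_2^b=x_3^b-y_3^b=0,\qquad x_2^b-y_3^b=x_3^b-y_2^b=0,\\
x_2^b+x_3^b=y_2^b+y_3^b=0,
\end{gathered}
\end{equation}
the last occurring only when $c/b$ and $d/b$ are both odd.

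Assume for the moment that $d\neq2c,3c$. Call a component of $\Gamma_{c,d}$
\emph{exceptional} if it is not a line and, in the case $c\nmid d$, does not
satisfy $x_2^b+x_3^b=y_2^b+y_3^b$. Define
$$
\Psi=\prod_{i,j}(x_i^b-y_j^b),\qquad
\Phi=\begin{cases}\Delta_b^3&\text{if }c\nmid d,\\
\Delta_{2b}^2\Delta_{3b}&\text{if }c\mid d.\end{cases}
$$
Neither form vanishes identically on $S$, by \eqref{good}. Each component of
the section $x_i=\zeta y_j$ contains the vertex, at which no other linear
factor of $\Psi$ involving $x_i$ or $y_j$ vanishes. Hence $\Psi$ vanishes to
order at most $3$ along any surface in $X$. It vanishes to order $1$ along
the cones over lines of the last type in \eqref{three}. By normality,
$\Phi/\Psi$ is regular away from the cones over exceptional curves. It has
negative degree, so these cones must meet a general hyperplane section of
$S$. Thus one of them meets $S$ in a curve, necessarily of degree at most
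$\delta$. Projecting from the vertex and using \eqref{star}, we obtain
\begin{equation}\label{exc}
\delta\geq\min\{d,e\},
\end{equation}
where $e$ is the least degree of an exceptional curve.

\medskip
\emph{The case $c\nmid d$.} We claim that $e>d$. Let $C$ be exceptional. As
$C$ is not a line, the functions
$$
\lambda=\frac{x_2^b-y_2^b}{x_3^b-y_3^b},\qquad
\lambda'=\frac{x_2^b-y_3^b}{x_3^b-y_2^b}
$$
are well-defined and not identically zero on $C$. Neither is identically
$-1$. If both were constant, the $b$-th power map would take $C$ onto a line
in $\Gamma_{c/b,d/b}$. Since $d/b\geq3$, all such lines satisfy
$x_2+x_3=y_2+y_3$, and $C$ would not be exceptional. So we may suppose that
$\lambda$ is non-constant.

Wherever $(x_2,y_2)\neq(0,0)$, the form $x_2^b-y_2^b$ lies in the local
ideal generated by $x_2^c-y_2^c$ and $x_2^d-y_2^d$. On $C$ these are
multiples of $x_3^b-y_3^b$. Thus $x_2=y_2=0$ at every pole of $\lambda$, and
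similarly $x_3=y_3=0$ at every zero. A zero is therefore a star point, with
$x_2=\zeta y_2$, say. The plane $x_2=\zeta y_2$ meets $C$ there with
multiplicity at least $d$, and it also contains a pole. This proves the
claim.

By \eqref{exc} we have $\delta\geq d$. This is at least $\frac9{16}D^{2/3}$
except for $(7,8)$ and $(8,9)$, where $\delta\geq d+1$ is required. Suppose
then that $b=1$ and $\delta=d$. Let $p_{ij}$ be the star point with
$x_i=y_j=1$. Repeat the proof of \eqref{exc}, keeping only the factors
$x_i-y_j$ of $\Psi$ for which $p_{ij}\notin S$. Since $e>\delta$ and
$\deg\Phi=3$, there can be at most three of these. So $S$ contains at least
six of the $p_{ij}$.

Among any six cells of a $3\times3$ array there are two in a common row or
column, and a third sharing no row or column with either. By symmetry, then,
$p_{11},p_{22},p_{23}\in S$. The section of $S$ by $x_1=y_1$ has degree $d$,
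and multiplicity at least $d\,\mathrm{mult}_{p_{11}}S$ at $p_{11}$. So $S$
is smooth at $p_{11}$, and the section consists of lines through $p_{11}$.
The tangent plane there is consequently spanned by $p_{11},p_{22},p_{23}$.
Now $x_2^c+x_3^c-y_2^c-y_3^c=y_1^c-x_1^c$ vanishes on $X$ to order at least
$d>c$ at $p_{11}$. The left side must therefore vanish on the tangent plane.
This means that $(s+t)^c=s^c+t^c$ identically, which is false.

\medskip
\emph{The case $c\mid d$, with $d\geq4c$.} Let $C$ be an exceptional curve
of degree $e<d$ and geometric genus $g$. No two of its four coordinates are
proportional, since the corresponding plane sections of the Fermat surface
are smooth or are unions of lines. Any three of the $d$-th powers are
therefore independent, since otherwise $C$ would project onto a smooth plane
curve of degree $d$. By \eqref{wr} we have $(d-8)e\leq3(2g-2)$. In
particular $e\geq(d+1)/3$, as in \cite[Theorem 9.4]{sg}. This suffices for
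$c=1$, since $d/3\geq\frac9{16}d^{2/3}$ when $d\geq5$.

If $c\geq2$ then $C$ is not a plane curve, since it lies on a smooth surface
of degree $c\leq d/4<e$. Castelnuovo's bound $2g-2\leq e(e-4)/2$ now gives
$e\geq(2d-4)/3$. For $8\leq d\leq16$ this is at least
$\frac9{16}(d^2/4)^{2/3}$, and for $d\geq16$ it exceeds
$\frac9{16}65^{2/3}$. So \eqref{exc} gives the required bound.

\medskip
\emph{The case $d=2c$ or $3c$.} Planes and quadrics are covered by lines, so
$\delta\geq3$ by Lemma~\ref{lines}. This deals with $(2,6)$. For $c\geq3$ we
shall prove that
\begin{equation}\label{last}
\delta\geq\min\{2c,\,c+d-6\},\qquad\text{and }\delta\geq4\text{ if }(c,d)=(3,6).
\end{equation}
For $(3,6),(3,9),(4,8),(4,12),(5,10)$ this gives $4,6,6,8,9$, and for the
other pairs it gives at least $10$. In each case this exceeds
$\frac9{16}D^{2/3}$.

Assume that $\delta<2c$, so that $S$ contains no star point. In the present
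case $\Gamma_{c,d}$ is a union of lines. A plane $\Pi\subset X$ is a Cartier
divisor away from finitely many points. It therefore pulls back to an
effective Weil divisor $C_\Pi$ on the normalisation $\tilde S$ of $S$. Let
$n_\Pi$ be its degree. Then $n_\Pi\geq1$ whenever $S\cap\Pi$ contains a
curve or a smooth point of $X$. Moreover $\sum n_\Pi\leq\delta$, where the
sum is over the planes in any hyperplane not containing $S$.

We first find a plane with $n_\Pi=1$. Take $p\in S$ with $x_1=y_1=0$. It is
a point of $\Gamma_{c,d}$, and its other coordinates are non-zero because it
is not a star point. For each $\zeta$ with $\zeta^c=1$, the hyperplane
$x_1=\zeta y_1$ meets $S$ in a curve through $p$. This gives $c$ distinct
planes with $n_\Pi\geq1$, each a cone over a line of $\Gamma_{c,d}$ through
$p$. As $\delta<2c$, it is enough to place them in a hyperplane not
containing $S$.

If only one line passes through $p$, either of the two star hyperplanes
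defining it will serve. Otherwise let $\ell=0$ be the tangent plane at $p$
to the Fermat surface of degree $d$. The Hessian does not vanish at $p$, so
the tangent section has a node there. Hence exactly two lines pass through
$p$, say $\ell=u=0$ and $\ell=v=0$. On $X\cap\{\ell=0\}$ we then have
$$
x_1^c-y_1^c=uvA,\qquad x_1^d-y_1^d=uvA',
$$
for forms $A,A'$ with $A'(p)\neq0$. The polynomial
$(x_1^d-y_1^d)/(x_1^c-y_1^c)$ vanishes at $p$, so these equations force
$x_1^c=y_1^c$ near $p$. Thus $\ell=0$ does not contain $S$, as required.

So $n_\Pi=1$ for some $\Pi$. A monomial automorphism of $X$ takes $\Pi$ to
the plane $\ma{x}=\ma{y}$. (When $d=3c$, multiplying the $y_j$ by a $c$-th
root of $-1$ makes \eqref{sys} symmetric in all six variables.) From now on
we use only that $S$ contains no star point and lies in no star hyperplane,
and such automorphisms preserve these properties. The divisor $C=C_\Pi$ maps
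isomorphically to a line
$$
L:\quad\alpha_1x_1+\alpha_2x_2+\alpha_3x_3=0
$$
in $\Pi$. Here $\alpha_1\alpha_2\alpha_3\neq0$, as $L$ avoids the star
points. Let $p_i$ be the point of $L$ with $x_i=0$. Put $\sigma_i=1$ if $X$
is singular at $p_i$, and $\sigma_i=0$ otherwise. Any other singular point
of $X$ on $L$ has $|x_1|=|x_2|=|x_3|$, and there are at most two such
points.

We now add up the degrees attached to the planes in $x_1=y_1$. The plane
$\Pi$ contributes $1$. For each $\xi$ with $\xi^k=1$, there is a second such
plane through the line $x_2=\xi x_3$ of $\Pi$. It is given by $x_2=\xi y_3$,
$y_2=\xi x_3$ if $\xi^c=1$, and by $x_2=\xi x_3$, $y_2=\xi y_3$ if
$\xi^c=-1$. These $k$ planes meet $L$ in $k$ distinct points, of which at
most $2+\sigma_1$ are singular on $X$. They therefore contribute at least
$k-2-\sigma_1$.

Next consider the $c-1$ planes
$$
x_1=y_1,\quad x_3=y_3,\quad x_2=\zeta y_2\qquad(\zeta^c=1,\ \zeta\neq1),
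$$
all of which contain $p_2$. Let $R$ be the sum of their divisors on
$\tilde S$. We claim that $\deg R\geq c-1-\sigma_2$. This is clear if
$\sigma_2=0$. Otherwise $x_1=\xi x_3$ at $p_2$, with $\xi^k=1$, and each
section $x_2=\zeta y_2$ contains exactly one further plane through $p_2$.
Let $R'$ be the sum of the divisors of these further planes, for
$\zeta\neq1$. They lie in a star hyperplane $w=0$, where $w$ is
$x_1-\xi y_3$ or $x_1-\xi x_3$. Note that $w$ has a simple zero on $L$.

We use Mumford's local intersection numbers \cite{mum} at the point of $C$
above $p_2$. They are bilinear, are non-negative for effective divisors
without common components, and take their usual values when one divisor is
Cartier. Locally $R+R'$ is the divisor of $(x_2^c-y_2^c)/(x_2-y_2)$, which
restricts to $cx_2^{c-1}$ on $L$. Hence
$$
C\cdot(R+R')=c-1,\qquad C\cdot R'\leq C\cdot\dv(w)=1.
$$
The divisor of $x_2-y_2$ contains $C$. It has no component in common with
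$R$, since the line $x_2=0$ in $\Pi$ contains star points. Therefore
$$
\deg R\geq\dv(x_2-y_2)\cdot R\geq C\cdot R\geq c-2,
$$
as claimed.

Interchanging the indices $2$ and $3$ gives $c-1$ more planes, which
contribute at least $c-1-\sigma_3$. Altogether,
$$
\delta\geq1+(k-2-\sigma_1)+(c-1-\sigma_2)+(c-1-\sigma_3)
=c+d-3-\sigma_1-\sigma_2-\sigma_3.
$$
Finally, $\sigma_i=1$ means that $(-\alpha_{i+1}/\alpha_{i+2})^k=1$. When
$k$ is odd this cannot hold for all three $i$, since the product of the left
sides is $-1$. So $\delta\geq4$ for $(3,6)$. This establishes \eqref{last},
and with it Lemma~\ref{fixed}.

\end{document}
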